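\documentclass[pre,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Patterns and Memory of the Interacting Discrete Quantum Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $N\times N$ waveguide array with a detuned diagonal simulates two
interacting particles in an open chain. Krimer and Khomeriki observed
numerically that its intensity, averaged along the propagation direction,
remembers the injection point. For every fixed nonzero interaction we derive
this intensity explicitly, at all injection and observation sites, with error
$O(N^{-3+\varepsilon})$ against a mean value $N^{-2}$. No assumption on level
degeneracies is made. We then prove that the picture determines the injection
site up to symmetry, with a contrast that does not fade as $N$ grows, and that
the number of detected photons needed to read the site is of exact order
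$N\ln N$.
\end{abstract}
\maketitle

Waves in a closed cavity never quite forget where they started, and this fact
has been approached from several sides. One is the theory of quantum walks.
Time-averaged patterns of free walks have been computed on square lattices
\cite{MVB} and, in the large-volume limit, on periodic graphs \cite{BKS}, and
Godsil found a spectral criterion for two starting points to give the same
pattern \cite{Godsil}. Another is quantum chaos, where lasting traces of the
initial state are known as birthmarks and trails \cite{birth}. A third is the
discrete quantum billiard of Krimer and Khomeriki \cite{KK}, a square waveguide
array whose detuned diagonal plays the role of a Hubbard interaction. Their
computed patterns suggested that the input can be read from the averaged
intensity. Arrays with such a diagonal have since been fabricated \cite{exp},
and a periodic version with random interaction has been analyzed \cite{Perrin}.
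The open chain is solvable by the Bethe ansatz \cite{Schulz}, but this alone
does not give the time average, because levels of Hubbard chains can cross
\cite{YAS} and coinciding levels interfere forever. To our knowledge, neither
the interacting pattern nor the strength of its memory has been derived.

In this Letter we derive both. We begin with a short proof that the memory is
exact at every size. We then obtain the whole pattern for large arrays,
bounding the number of accidental degeneracies by Diophantine methods. Finally
we show that the memory is robust and find the number of photons required to
use it. The main results are statements (II) and (IV).

The amplitudes in the waveguides $1\le m,n\le N$ obey
\begin{equation}\label{model}
i\dot c_{mn}=(Hc)_{mn}=c_{m+1,n}+c_{m-1,n}+c_{m,n+1}+c_{m,n-1}
+U\delta_{mn}c_{mn},
\end{equation}
with $c=0$ on the walls, where $m$ or $n$ equals $0$ or $L\equiv N+1$. A beam
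injected at $x=(m,n)$ produces at $y=(m',n')$ the averaged intensity
\begin{equation}\label{P}
P(x,y)=\lim_{T\to\infty}\frac1T\int_0^T|\langle y|e^{-iHt}|x\rangle|^2dt
=\sum_\lambda\Pi_\lambda(x,y)^2,
\end{equation}
where $\Pi_\lambda$ are the spectral projectors of $H$. Conjugation by
$(-1)^{m+n}$ shows that $P$ is even in $U$, so we take $U\ge0$. Sites related
by reflections in the two diagonals of the square form a \emph{class}. Unless
stated otherwise, coordinates refer to the member with $m\le n$ and
$m+n\le L$, and we put
\[
\sigma=m+n,\qquad d=n-m,\qquad \ell=L-n .
\]
Thus $m\le\ell$ and $d+2\le\sigma\le L$. Primes refer to $y$, and tildes to a
second injection site $\tilde x$.

(I) {\it For every $N$ and every $U\ne0$, the picture $P(x,\cdot)$ determines
the class of $x$. For $U=0$ it determines $x$ up to the symmetries of the
square.}

The first step follows Ref.~\cite{Godsil}. By the Cauchy--Schwarz inequality,
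\begin{equation}\label{CS}
P(x,x)+P(\tilde x,\tilde x)-2P(x,\tilde x)\ge
\sum_\lambda\{\Pi_\lambda(x,x)-\Pi_\lambda(\tilde x,\tilde x)\}^2 .
\end{equation}
Equal pictures therefore imply equal moments $\langle x|H^j|x\rangle$. These
count closed walks, with weight $U$ for each pause on the diagonal. They first
differ from the moments of the lattice without walls at $j=2m$, when a straight
walk can reach the nearest wall and return. For $U=0$ this fixes $m$. Dividing
$\langle x|e^{tH}|x\rangle$ by the one-particle factor belonging to $m$ and
repeating the argument fixes $\min(n,L-n)$. For $U\ne0$ the first nonzero odd
moment is at $j=2d+1$. This fixes $d$, hence the moments without walls, and
hence $m$.

Statement (I) says nothing about the size of the difference between two
pictures, for which we need the pictures themselves. From now on $U>0$ is
fixed, $L$ is large, and $c,C$ are positive constants independent of $L$ and of
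the sites. For $k=(k_1,k_2)$ put $a=(k_1+k_2)/2$, $b=(k_2-k_1)/2$, and
\begin{equation}\label{phases}
\theta_a=\arctan\frac{4\sin a\cos b}{U},\quad
\theta_b=\arctan\frac{4\cos a\sin b}{U},\quad
\varphi=(\varphi_1,\varphi_2)=(\theta_a-\theta_b,\theta_a+\theta_b).
\end{equation}
These functions are analytic and $2\pi$-periodic in $k_1,k_2$. With
$f_\kappa(t)=\sin(\kappa t-\theta_\kappa)$ for $\kappa=a,b$, define
\begin{equation}\label{Psi}
\Psi_k(x)=f_a(\sigma)f_b(d)-f_b(\sigma)f_a(d)
=\sin k_1m\,\sin(k_2n-\varphi_2)-\sin k_2m\,\sin(k_1n-\varphi_1).
\end{equation}
For bound pairs we use the following functions of a single variable $a$:
\begin{gather}\label{bound}
\gamma=\sqrt{1+16U^{-2}\cos^2a},\qquad \xi=\frac{4\cos a}{U(1+\gamma)},\qquad
\theta=\arg(\cos a+i\gamma\sin a),\\
\Phi_a(x)=\xi^d\sin(a\sigma-\theta)-\xi^\sigma\sin(ad-\theta).\nonumber
\end{gather}
Here $\theta$ is continuous with $\theta(0)=0$, and $\max|\xi|<1$. Angle
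brackets denote the uniform mean over a period in $k$ or in $a$. Let $\nu=1$
for odd $d$ and $\nu=0$ for even $d$, and set
\begin{align}
Q_U&=2\sum_{|r_1|,|r_2|\le2}
\av{\Psi_k(x)^2\Psi_k(y)^2e^{2ir\cdot(Lk-\varphi)}},\label{Q}\\
B&=\sum_{|r|\le1}\av{\frac{4\Phi_a(x)^2\Phi_a(y)^2}
{\gamma^2(L-\partial_a\theta)}\,e^{4ir(La-\theta)}}
-\frac{\delta_{d0}\delta_{d'0}}{N^2},\label{B}\\
Z&=\frac\nu4\left\{\delta_{dd'}+(1+\delta_{\sigma L})\delta_{\sigma\sigma'}
-\delta_{d\sigma'}-\delta_{\sigma d'}\right\}^2.\label{Z}
\end{align}
The sums run over integers, and $Q_\infty$ means Eq.~\eqref{Q} with
$\varphi=0$.

(II) {\it For every fixed $U>0$ and $\varepsilon>0$, uniformly in $x$ and $y$,}
\begin{equation}\label{main}
P(x,y)=B+\frac{Q_U+Q_\infty+Z}{L^2}+O(L^{-3+\varepsilon}).
\end{equation}

The proof has three steps: we construct an eigenbasis, count its degeneracies,
and sum over it. The Bethe form of the eigenstates is known \cite{Schulz}. We
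derive it here because completeness and uniform control of the norms are
needed.

The antisymmetric states do not feel $U$. They are given by the last expression
in Eq.~\eqref{Psi} with $\varphi=0$, $k=\pi I/L$ and integers
$1\le I_1<I_2\le N$, and have squared norm $L^2/2$. For symmetric states, take
any $f_a,f_b$ with $f_\kappa(t+1)+f_\kappa(t-1)=2\cos\kappa\,f_\kappa(t)$, and
put $E=4\cos a\cos b$ and $\gamma=E/U$. A hop changes both $m+n$ and $n-m$ by
$\pm1$. Hence the determinant in Eq.~\eqref{Psi}, read on the whole square with
$d=|n-m|$, solves $H\Psi=E\Psi$ if
\begin{equation}\label{bc}
f_\kappa(-1)-f_\kappa(1)=\frac{2\cos\kappa}{\gamma}f_\kappa(0),\qquad
f_\kappa(2L-t)=\chi f_\kappa(t)
\end{equation}
for $\kappa=a,b$ and a common sign $\chi$. The first condition gives the
equation on the diagonal. The second makes $\Psi$ vanish on the walls
$\sigma+d=2L$, while on the walls $\sigma=d$ it vanishes identically.

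For real $k$ the first condition holds by Eq.~\eqref{phases}, and the second
holds if
\begin{equation}\label{Bethe}
\alpha(k)\equiv k-\varphi(k)/L=\pi I/L,\qquad I\in\mathbb Z^2 .
\end{equation}
For large $L$ the map $\alpha$ is an analytic diffeomorphism of the plane close
to the identity. It commutes with $2\pi$ translations and with signed
permutations of the coordinates, so it preserves their fundamental triangle
$\Delta=\{0<k_1<k_2<\pi\}$. This gives $N(N-1)/2$ roots in $\Delta$. None has
$E=0$: in $\Delta$ this would mean $a=\pi/2$ and $0<\theta_a<\pi/2$, whereas
Eq.~\eqref{Bethe} requires $La-\theta_a\in\frac\pi2\mathbb Z$. We call these
states and the antisymmetric ones \emph{scattering states}.

For bound states take $f_a=\sin(at-\theta)$, $f_b=\xi^t+\chi\xi^{2L-t}$ and
$2\cos b=\xi+1/\xi$. With $\tau=(1+\chi\xi^{2L})/(1-\chi\xi^{2L})$ and
$\chi=-(-1)^j$, conditions \eqref{bc} are met when
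\begin{equation}\label{Bethe2}
2(1-\xi^2)\cos a=U\tau\xi,\quad \gamma=\tau\frac{1+\xi^2}{1-\xi^2},\quad
\theta=\arg(\cos a+i\gamma\sin a),\quad
\beta\equiv a-\frac\theta L=\frac{\pi j}{2L}.
\end{equation}
For $\tau=1$ the first three relations are solved by Eq.~\eqref{bound}. Since
$\max|\xi|<1$, the implicit function theorem gives exact solutions for each
$\chi$, analytic for all real $a$. They and their first derivatives differ from
Eq.~\eqref{bound} by $O(e^{-cL})$. Thus $\partial_a\beta>0$, and each
$j=1,\dots,N$ gives one root $a_j\in(0,\pi/2]$. The last has $a=\pi/2$ and
$\xi=0$. It is the staggered state $(-1)^m\delta_{mn}$ of energy $U$
\cite{Yang}. The roots are at least $c/L$ apart, so the bound energies are at
least $c/L^2$ apart.

States of different $E$ or $\chi$ are orthogonal. At equal $E$ and $\chi$, let
$G^e_{\kappa\kappa'}$ and $G^o_{\kappa\kappa'}$ be the sums of
$f_\kappa(t)f_{\kappa'}(t)$ over even and odd $t\in[0,2L]$, with half weight at
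the endpoints. Unfolding the triangle $0\le d\le\sigma\le2L-d$ to the square
$[0,2L]^2$ gives
\[
(\Psi,\Psi')=\det G^e+\det G^o,
\]
with rows $a,b$ and columns $a',b'$. The recurrence and Eq.~\eqref{bc} give
\begin{equation}\label{Green}
\cos\kappa\,\{G^e_{\kappa\kappa'}-f_\kappa(0)f_{\kappa'}(0)/\gamma\}
=\cos\kappa'\,G^o_{\kappa\kappa'} .
\end{equation}
Leave the staggered state aside for a moment. Every other state has
$\cos b>|\cos a|>0$, so two distinct states of equal energy have four distinct
squared cosines. Equation \eqref{Green} and its transpose then show that
$G^o=0$ and that $G^e$ has rank at most one. The two states are therefore
orthogonal. As for the staggered state, $\sum_{m=0}^L(-1)^mf_\kappa(2m)$ with
half weight at the endpoints telescopes to
$f_\kappa(0)\{1+\chi(-1)^L\}/(2\gamma)$, so its overlap with any of the other
determinants vanishes.

For the norms put $G_\kappa=G^o_{\kappa\kappa}$. Equation \eqref{Green} yields
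\[
\|\Psi\|^2=2G_aG_b+\{G_af_b(0)^2+G_bf_a(0)^2\}/\gamma .
\]
For real $\kappa$ let $\rho_\kappa=\gamma\cos^2\theta_\kappa/\cos^2\kappa$. A
geometric sum gives $G_\kappa=(L-\rho_\kappa)/2$, and
$f_\kappa(0)^2/\gamma=\rho_\kappa\sin^2\kappa$. For a scattering state,
\begin{equation}\label{norm}
2\|\Psi\|^2=(L-\gamma\cos^2\theta_a)(L-\gamma\cos^2\theta_b)
-\frac{16}{U^2}(\sin a\sin b\cos\theta_a\cos\theta_b)^2=L^2+O(L).
\end{equation}
For a bound state with $j<N$, up to $O(e^{-cL})$ we have $f_b(0)=1$,
$G_b=(\gamma-\gamma^{-1})/2$ and
$\partial_a\theta=\rho_a\{1-(1-\gamma^{-2})\sin^2a\}$. To the same accuracy,
\begin{equation}\label{normb}
\Psi(x)=\Phi_{a_j}(x),\qquad \|\Psi\|^2=\gamma(L-\partial_a\theta)/2 .
\end{equation}
For $j=N$ the squared norm is $N$, twice this value. We have found $N(N+1)/2$
orthogonal nonzero symmetric states, so the basis is complete. Its normalized
members $\psi$ are uniformly $O(L^{-1})$ for scattering states and
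$O(L^{-1/2})$ for bound states.

The second step is the following bound, in which no nonzero value of $U$ is
excluded.

(III) {\it Only $O(L^{1+\varepsilon})$ pairs of distinct scattering states
share a nonzero energy. Only $O(L^\varepsilon)$ pairs consisting of a bound
state and a scattering state share an energy.}

We use the strategy that Pila and Zannier introduced for torsion points
\cite{PZ}. It rests on two published theorems.

The first is the Pila--Wilkie theorem in its block form \cite{PW}. Let
$X_L\subset\mathbb R^n$ be definable, jointly with the real parameter $L$, in
an o-minimal structure. Then its rational points of height at most $T$ lie in
$O(T^\varepsilon)$ blocks contained in $X_L$, uniformly in $L$, and these
blocks belong to finitely many definable families. A block is a connected
definable $C^1$ manifold contained in a semialgebraic $C^1$ manifold of the
same dimension. We work in the o-minimal structure $\mathbb R_{\rm an,exp}$
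\cite{DM}, which contains $\exp$ and the restrictions of analytic functions to
compact boxes.

The second is the theorem of Ax \cite{Ax}. If analytic germs $s_1,\dots,s_q$
are linearly independent over $\mathbb Q$ modulo constants, and their Jacobian
has rank $w$, then $\mathbb C(s_1,\dots,s_q,e^{is_1},\dots,e^{is_q})$ has
transcendence degree at least $q+w$ over $\mathbb C$.

Write the scattering energies as $E(\alpha)=2\cos k_1+2\cos k_2$, where
$k=k(\alpha)$ in the symmetric family and $k=\alpha$ in the antisymmetric one.
For two such families $E,E'$, let $X_L$ consist of the points
$(\alpha,\alpha')/\pi$ with $\alpha,\alpha'\in\Delta$ and
$E(\alpha)=E'(\alpha')\ne0$. If the families coincide we also require
$\alpha\ne\alpha'$. For a bound family $E_\chi(\beta)=U\gamma$, let $Y_L$
consist of the points $(\alpha,\beta)/\pi$ with $\alpha\in\Delta$,
$0<a(\beta)\le\pi/2$ and $E(\alpha)=E_\chi(\beta)$. These sets are definable
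jointly with large real $L$. Degenerate pairs of states give rational points of
height at most $2L$ on them.

Fix an integer $L$, and suppose that $X_L$ or $Y_L$ contains a block of
dimension $w\ge1$. It then contains a $w$-dimensional analytic semialgebraic
germ. Undo the division by $\pi$, and let $\Lambda$ be the smallest affine space
with rational direction that contains the germ. We claim that the two energies
agree on all of $\Lambda$.

Use an integer basis of that direction to put coordinates $s_1,\dots,s_q$ on
$\Lambda$, where $q\ge w$. On the germ they are linearly independent over
$\mathbb Q$ modulo constants and have transcendence degree $w$. By the theorem
of Ax, the $e^{is_j}$ are algebraically independent on the germ. Next, the
exponentials $e^{2iL\alpha_j}$ are rational functions of $e^{ik_1},e^{ik_2}$
with nonzero Jacobian at every real $k$. Likewise, Eq.~\eqref{Bethe2} gives a
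rational system with nonzero Jacobian for $e^{ia},\xi$ in terms of
$e^{2iL\beta}$. A nonsingular solution of a square rational system is algebraic
over its field of coefficients. The difference $F$ of the two energies is
therefore analytic on $\Lambda$ and algebraic over
$\mathbb C(e^{is_1},\dots,e^{is_q})$. If $F\not\equiv0$, its minimal equation,
cleared of denominators, has a nonzero polynomial in the $e^{is_j}$ as its
constant term. This polynomial vanishes on the germ, because $F$ does. The
contradiction proves the claim.

We now use a geometric fact. The connected components of $\{E\ne0\}$ are
bounded, since they are squares in the $k$ plane. Hence a scattering energy has
a zero on every straight line in the $\alpha$ plane.

Suppose that $Y_L$ has a block with $w\ge1$. Since $E_\chi>0$ everywhere,
$\alpha$ must be constant on $\Lambda$. Then $E_\chi$ is a constant function,
which is false. All blocks of $Y_L$ are thus points, and the second part of
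(III) follows.

Suppose that $X_L$ has a block with $w\ge2$, and take a plane in $\Lambda$
through a point of the germ. Its projections to $\alpha$ and to $\alpha'$ are
both injective, since otherwise one energy would be a nonzero constant along a
line. Hence $E(\alpha)=E'(M\alpha+v)$ for all $\alpha$, with $M$ invertible.
Both functions reach their maximum exactly on $2\pi\mathbb Z^2$, so
$v\in2\pi\mathbb Z^2$ and $M\in GL_2(\mathbb Z)$. Near the origin each function
has the form $4-\omega|\alpha|^2+\dots$, with $\omega=(1-4/UL)^{-2}$ in the
symmetric family and $\omega=1$ in the antisymmetric one. Since $|\det M|=1$,
the families coincide and $M$ is orthogonal, that is, a signed permutation. But
$\Delta$ is a fundamental domain, so $\alpha=\alpha'$ at the chosen point,
which was excluded.

All blocks of $X_L$ therefore have dimension at most one. By cell
decomposition, each splits into a uniformly bounded number of points and arcs,
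and each arc projects injectively to a coordinate axis. A block thus contains
$O(L)$ points of $L^{-1}\mathbb Z^4\cap[0,1]^4$. This proves (III).

The third step is the summation. In Eq.~\eqref{P}, the cross term of two
degenerate scattering states is $O(L^{-4})$, and that of a bound and a
scattering state is $O(L^{-3})$. The cross terms of the $\lfloor N/2\rfloor$
zero modes add up to $\Pi_0(x,y)^2+O(L^{-3})$. By (III),
\begin{equation}\label{diag}
P(x,y)=\sum_\psi\psi(x)^2\psi(y)^2+\Pi_0(x,y)^2+O(L^{-3+\varepsilon}).
\end{equation}
The zero modes are the antisymmetric states with $I_1+I_2=L$, and they all have
the same reflection parities. Both explicit terms in Eq.~\eqref{diag} therefore
depend only on the classes of $x$ and $y$. The zero modes vanish for even $d$.
For odd $d$ they equal $\pm(\cos k_1d-\cos k_1\sigma)$, with a sign independent
of $k_1$. For odd $t,t'\in[1,L]$,
\[
\sum_{1\le I<L/2}\cos\frac{\pi It}L\cos\frac{\pi It'}L
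=\frac L4\delta_{tt'}(1+\delta_{tL})+O(1).
\]
Hence $L^2\Pi_0(x,y)^2=Z+O(L^{-1})$.

Let $[F]$ denote the mean of $F(k)$ over the $4L^2$ roots of Eq.~\eqref{Bethe}
in one period. The function $\Psi_k^2$ is invariant under signed permutations
and vanishes on the boundary of $\Delta$. By Eq.~\eqref{norm}, each scattering
family contributes $2L^{-2}[\Psi_k(x)^2\Psi_k(y)^2]+O(L^{-3})$ to
Eq.~\eqref{diag}. Poisson summation over the quantum numbers, as in
Ref.~\cite{BT}, gives
\[
[F]=\sum_{r\in\mathbb Z^2}\av{FJ\,e^{2ir\cdot(Lk-\varphi)}},\qquad
J=\det(\partial\alpha/\partial k)=1+O(L^{-1}).
\]
Our $F$ is a sum of boundedly many terms $h(k)e^{iv\cdot k}$, with
$|v_1|,|v_2|\le4L$ and with $h$ from a fixed finite set of analytic periodic
functions. If $\max|r_j|\ge3$, a fixed imaginary shift of the corresponding
$k_j$ bounds the integral by $Ce^{-cL|r|}$. Thus
\begin{equation}\label{Poisson}
[F]=\sum_{|r_1|,|r_2|\le2}\av{Fe^{2ir\cdot(Lk-\varphi)}}+O(L^{-1}),
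\end{equation}
which produces $Q_U$ and $Q_\infty$. This argument is valid for any members of
the two classes with $m\le n$ and $m'\le n'$.

For the bound states we may set $\tau=1$, with an exponentially small error.
The function $\Phi_a^2$ is $\pi$-periodic and even, and vanishes at $a=0$. The
sum over $j=1,\dots,N$, taken with the norm \eqref{normb} and with half weight
at $j=N$, is therefore half the sum over the $2N$ roots in $[0,\pi)$. Poisson
summation reads
\begin{equation}\label{Poisson1}
\frac12\sum_{j=0}^{2N-1}F(a_j)=\sum_{r\in\mathbb Z}
\av{F\,(L-\partial_a\theta)\,e^{4ir(La-\theta)}}.
\end{equation}
The frequencies in $F$ are again at most $4L$, so a contour shift removes the
terms with $|r|\ge2$. The staggered state has been counted as
$2\delta_{d0}\delta_{d'0}/N^2$, twice its true contribution, and the last term
of Eq.~\eqref{B} corrects this. The proof of (II) is complete.

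Let us see what Eq.~\eqref{main} looks like. Put
$C_\kappa(t)=\cos(2\kappa t-2\theta_\kappa)$. On the roots,
$\cos(2k_jn-2\varphi_j)=\cos2k_j\ell$, and squaring Eq.~\eqref{Psi} gives
\begin{align}\label{expand}
2\Psi_k(x)^2={}&1-\frac12\sum_{p=m,\ell}(\cos2k_1p+\cos2k_2p)
-\frac12\sum_{t=\sigma,d}\{C_a(t)+C_b(t)\}\nonumber\\
&+\frac12\{C_a(\sigma)C_b(d)+C_b(\sigma)C_a(d)\}
+C_b(n)\cos2am+C_a(n)\cos2bm .
\end{align}
The first line has axial frequencies $(\pm2p,0)$, $(0,\pm2p)$ and oblique
frequencies $(\pm t,\pm t)$. The second has the signed permutations of
$(2m,2n)$ and $(\sigma,d)$. By Eq.~\eqref{Poisson} and analyticity, a term of
frequency $v$ has mean
\begin{equation}\label{res}
O\big(e^{-c\,{\rm dist}(v,\,2L\mathbb Z^2)}\big)+O(L^{-1}).
\end{equation}

Consider a generic injection point: let $m/L$ and $n/L$ tend to limits that,
together with $1$, are rationally independent. Multiply the expansions for $x$
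and $y$. The second line for $y$ matters only near boundedly many points,
because its frequencies are injective linear functions of $y$. Let the distance
of $y$ from these points, from the crossings of the lines found below, and from
the main diagonal tend to infinity. By Eq.~\eqref{res}, the only products that
survive, besides the constant, are those of two parallel frequencies:
\[
[C_\kappa(t)C_\kappa(t')]=\tfrac12\delta_{tt'}+o(1),\qquad
[\cos2k_jp\,\cos2k_jp']=\tfrac12\delta_{pp'}
+\tfrac12\av{\cos2\varphi_1\cos2k_1(p+p'-L)}+o(1).
\]
Here we used that $\varphi_1$ changes sign under $k_1\to k_1+\pi$. Adding the
two scattering families and $Z$, we obtain
\begin{equation}\label{pattern}
L^2P=1+\frac{1+\nu}4\sum_{\substack{t=\sigma,d\\t'=\sigma',d'}}\delta_{tt'}
+\frac18\sum_{\substack{p=m,\ell\\p'=m',\ell'}}\{2\delta_{pp'}+g(p+p'-L)\}+o(1),
\qquad g(s)=2\av{\cos^2\varphi_1\cos2k_1s}.
\end{equation}

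The first sum traces the two closed $45^\circ$ billiard orbits through $x$.
They are brighter than the background by $1/4$ or $1/2$, according to the
sublattice of $x$. The second sum describes horizontal and vertical ridges,
some sharp and some broadened by the interaction. Expanding the Fourier series
of $g$ at $k_1=0$ gives
\[
\sum_sg(s)=2,\qquad
\sum_ss^2g(s)=\av{\frac{16U^2}{(U^2+4\sin^2k_2)^2}}
=\frac{16(U^2+2)}{U(U^2+4)^{3/2}} .
\]
The last expression decreases strictly with $U$, so the ridge width measures
the interaction. At $y=x$, Eq.~\eqref{res} and genericity make the four phases
in the determinant \eqref{Psi} average independently, so that
$[\Psi_k^4]\to21/32$. Therefore {\it the generic return intensity $L^2P(x,x)$
tends to $21/8$ on the even sublattice and to $29/8$ on the odd one, for every
$U\ne0$.}

We now turn to reading the memory, with no genericity assumption. A photon
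detected at a propagation length drawn uniformly from a very long interval is a
sample from $P(x,\cdot)$. The observer knows $N$ and $U$.

(IV) {\it For every $U\ne0$ there are $c,C>0$ such that, for all large $N$:
(a) any two pictures from different classes differ in some waveguide by at
least a fraction $c$ of the larger intensity; (b) for every $x$, maximum
likelihood applied to $CN\ln N$ independent samples finds the class of $x$ with
probability at least $1-1/N$; (c) with fewer than $cN\ln N$ samples, every rule
fails with probability at least $1/2$ for some $x$.}

For (a) and (b), let $x$ and $\tilde x$ belong to different classes. We shall
prove (a) together with
\begin{equation}\label{Hell}
\sum_y\Big\{\sqrt{P(x,y)}-\sqrt{P(\tilde x,y)}\Big\}^2\ge c/L .
\end{equation}

First suppose that $d,\tilde d>D$, where $D$ is a large constant. For
$1\le\mu\le3L/4$, let $R_x(\mu)$ be the mean of $L^2P(x,y)$ over the segment
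$y=(\mu,n')$, $0.8L\le n'\le0.9L$. On this segment $B$ is exponentially small,
$Z$ is nonzero at $O(1)$ sites, and $P\le C/L^2$. By geometric summation in
$n'$, the mean of $2\Psi_k(y)^2$ differs from
$1-\frac12(\cos2k_1\mu+\cos2k_2\mu)$ by $o(1)$ in $L^1(dk)$, uniformly in
$\mu$. By Eqs.~\eqref{Q} and \eqref{Poisson} and the symmetry
$k_1\leftrightarrow k_2$, each scattering family contributes
$[\Psi_k(x)^2(1-\cos2k_1\mu)]+o(1)$ to $R_x$.

On the roots, $\Psi_k(x)^2$ is
$\sin^2k_1m\sin^2k_2\ell+\sin^2k_1\ell\sin^2k_2m$ plus a cross term. The cross
term has $k_2$ frequencies $\pm d,\pm\sigma$ and contributes
$O(e^{-cd})+o(1)$. Apply Eq.~\eqref{Poisson} to the remaining terms. Since
$m,\ell<L-d$, only $r=0$ and $r=(\pm1,0)$ contribute to that accuracy, the
latter through the frequencies $2(\mu+m)$ and $2(\mu+\ell)$. The result is
\begin{equation}\label{row}
R_x(\mu)=1+\tfrac14(\delta_{\mu m}+\delta_{\mu\ell})
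+\tfrac18\{g_\ell(\mu+m-L)+g_m(\mu+\ell-L)\}+O(e^{-cd})+o(1),
\end{equation}
where $g_p(s)=4\av{\sin^2k_2p\,\cos^2\varphi_1\cos2k_1s}$. Analyticity gives
$|g_p(s)|\le Ce^{-c|s|}$ and $|g_p(s)-g(s)|\le Ce^{-cp}$. Moreover, there is
$c_0>0$ such that
\begin{equation}\label{gap}
c_0\le g_p(0)-g_p(s)\le2-c_0\qquad(p\ge1,\ s\ne0).
\end{equation}
Indeed, this difference equals $\av{A\cos^2\varphi_1}=2-\av{A\sin^2\varphi_1}$,
where $A=8\sin^2k_2p\,\sin^2k_1s$ is at most $8$ and has mean $2$. Since
$\varphi_1$ is analytic and nonconstant, we can choose $c_0$ so that
$\min(\cos^2\varphi_1,\sin^2\varphi_1)<c_0$ on less than $1/8$ of the period
cell. This gives Eq.~\eqref{gap}.

Up to exchanging $x$ and $\tilde x$ there are three cases. We omit the errors
$O(e^{-cD})+o(1)$.

If $m<\tilde m$, take $\mu=m$. All arguments of the functions $g_p$ are below
$-D$, so $R_x-R_{\tilde x}\ge1/4$.

If $m=\tilde m$ and $\ell<\tilde\ell<L/4$, take $\mu=\ell$. All arguments are
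below $-L/2$, so $R_x-R_{\tilde x}=1/4$.

If $m=\tilde m$, $\ell<\tilde\ell$ and $\tilde\ell\ge L/4$, take
$\mu=L-\tilde\ell$. The difference $(g_\ell-g_{\tilde\ell})(m-\tilde\ell)$ is
negligible, because either $\ell\ge L/8$ or $\tilde\ell-m\ge L/8$. Hence
\[
8(R_x-R_{\tilde x})=2(\delta_{\mu\ell}-\delta_{\mu\tilde\ell})
-\{g_m(0)-g_m(\ell-\tilde\ell)\}.
\]
The first term is an even integer, so the modulus is at least $c_0$ by
Eq.~\eqref{gap}.

We now fix $D$ so large that the omitted errors are small compared with $c_0$.
In all three cases $|R_x-R_{\tilde x}|\ge c$ for some $\mu$. Since $P\le C/L^2$
on the segment, (a) follows. The segment has length of order $L$, so the
Cauchy--Schwarz inequality gives Eq.~\eqref{Hell}.

Next suppose that $d\le D$. Here the bound states carry the information. Let
$[\,\cdot\,]$ now denote the mean over the $2N$ roots in Eq.~\eqref{Poisson1}.
We claim that
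\begin{equation}\label{claim}
\big[\{\Phi_a(x)^2-\Phi_a(\tilde x)^2\}^2\big]\ge c .
\end{equation}
Granting this, Eqs.~\eqref{normb} and \eqref{diag} show that the left side of
Eq.~\eqref{CS} is at least $c/L$. The two pictures then differ by at least
$c/2L$ at $y=x$ or at $y=\tilde x$. Since $P\le C/L$ everywhere, both (a) and
Eq.~\eqref{Hell} follow.

To prove the claim, we first show that the function $a\mapsto\Phi_a(x)^2$ is
nonzero and determines $(\sigma,d)$. Up to a factor independent of $x$,
\[
\Phi_a(x)=\xi^dF_\sigma-\xi^\sigma F_d,\qquad
F_t=\cos a\sin at-\gamma\sin a\cos at .
\]
Continue to $a=iu$ and let $u\to\infty$. Then $|F_t|\asymp e^{u(t+2)}$ and
$1-\xi\asymp e^{-u}$, so the right side has size $e^{u(\sigma+2)}$. An identity
$\Phi_a(x)=\pm\Phi_a(\tilde x)$ thus forces $\sigma=\tilde\sigma$ and the plus
sign. It then reads
$(\xi^d-\xi^{\tilde d})F_\sigma=\xi^\sigma(F_d-F_{\tilde d})$. For
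$d\ne\tilde d$ the left side has size $e^{u(\sigma+1)}$ and the right side is
$O(e^{u\sigma})$, which is impossible.

If Eq.~\eqref{claim} fails, its left side tends to zero along a sequence
$L\to\infty$. We may assume that $d$ is constant and that each of
$\sigma,\tilde\sigma,\tilde d$ is constant or tends to infinity. Put
$\mathcal C(t)=\cos(2at-2\theta)$ and write $\Phi_a(x)^2=h+z+o(1)$, where
\[
(h,z)=\big(\Phi_a(x)^2,\,0\big)\ \text{ for constant }\sigma,\qquad
(h,z)=\big(\tfrac12\xi^{2d},\,-\tfrac12\xi^{2d}\mathcal C(\sigma)\big)
\ \text{ for }\sigma\to\infty .
\]
Do the same for $\tilde x$, with $\tilde h=\tilde z=0$ if $\tilde d\to\infty$.
By Eq.~\eqref{Poisson1}, $z$ and $\tilde z$ are asymptotically orthogonal to
every fixed analytic $\pi$-periodic function. Hence $h=\tilde h$ and
$[(z-\tilde z)^2]\to0$. Since $h\not\equiv0$, the number $\tilde d$ is
constant.

On the roots,
$2\mathcal C(t)\mathcal C(t')=\cos2a(t-t')+\cos2a(2L-t-t')$. For $t,t'\le L$
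that tend to infinity, Eq.~\eqref{Poisson1} therefore gives
\[
[\mathcal C(t)\mathcal C(t')]=\tfrac12\delta_{tt'}(1+\delta_{tL})+o(1).
\]
The roots are equidistributed, the functions $\mathcal C$ are bounded, and
$\xi$ has one zero in $[0,\pi)$. A fixed power of $\xi$ therefore cannot turn a
mean square bounded below into one that tends to zero. It follows that $\sigma$
and $\tilde\sigma$ are both constant or both divergent. In the first case
$h=\tilde h$ gives $x=\tilde x$, as shown above. In the second, $h=\tilde h$
gives $d=\tilde d$, and then $[(z-\tilde z)^2]\to0$ gives
$\sigma=\tilde\sigma$ for large $L$. Both contradict the choice of different
classes, and Eq.~\eqref{claim} is proved.

Part (b) now follows from Eq.~\eqref{Hell}. By Markov's inequality, $K$ samples
from $P(x,\cdot)$ are at least as likely under $\tilde x$ as under $x$ with
probability at most
\[
\Big\{\sum_y\sqrt{P(x,y)P(\tilde x,y)}\Big\}^K\le e^{-cK/2L}.
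\]
It remains to sum over fewer than $N^2$ sites $\tilde x$.

For (c), take the classes with $m,\ell,d\ge L/10$, of which there are at least
$cL^2$. For them $B$ is exponentially small. By Eq.~\eqref{res}, the constant
term in the expansion \eqref{expand} for $y$ contributes $1+O(L^{-1})$ to
$L^2P$. Every other term has a frequency that is a nonconstant affine function
of $y$. Up to $O(L^{-1})$, it decays exponentially away from boundedly many
lines. Also $Z$ is bounded and supported on $O(L)$ sites. Hence
$\sum_y(N^2P-1)^2\le CL$. The $\chi^2$ divergence of $P(x,\cdot)$ from the
uniform distribution, and so its relative entropy, is at most $C/L$. Thus $K$
samples carry information at most $CK/L$ about a class chosen uniformly from
this set. By Fano's inequality \cite{CT}, every rule errs with probability at
least $1-(CK/L+\ln2)/\ln(cL^2)$. This proves (c) and completes (IV).

Finally, exact memory also survives the disorder considered in Ref.~\cite{KK}.
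Add to Eq.~\eqref{model} a known realization of a random potential $W_{mn}$.
Equation \eqref{CS} still holds, so the picture determines the first moment
$W_{mn}+U\delta_{mn}$. For independent, continuously distributed $W_{mn}$, this
almost surely identifies the site. For $W_{mn}=\epsilon_m+\epsilon_n$ with
independent, continuously distributed $\epsilon_j$, it almost surely identifies
the unordered pair $\{m,n\}$. We claim no contrast bound in these cases.

To conclude, the averaged pattern of the ordered interacting billiard is given
at every pair of sites by Eq.~\eqref{main}. For a generic input it consists of
a flat background, two classical billiard orbits, and axial ridges that record
the interaction, apart from isolated spots and the vicinity of the diagonal.
The memory of the injection point persists with finite contrast in arbitrarily
large arrays. Reading it takes of order $N\ln N$ photons, far fewer than one
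per waveguide, and this order cannot be lowered. The constants depend on $U$
and have not been evaluated. The regime in which $U$ vanishes as $N$ grows, and
the level statistics discussed in Ref.~\cite{KK}, are not treated here.

\end{document}
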